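\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathcal P}
\newcommand{\CC}{\mathcal C}

\title[The problems of Gorin and Gelfond]
{The derivative of Blaschke products and the problems of Gorin and Gelfond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip6.5mm

\begin{abstract}
If the logarithmic derivative of a polynomial of degree $n$ is bounded by $1$ on the real line, or has derivative bounded by $1$ there, then the zeros of the polynomial stay away from the line. Finding the least possible distance is Gorin's problem in the first case and Gelfond's problem in the second. We prove that in Gelfond's problem the distance is asymptotic to a constant multiple of $(\log n)/\sqrt n$, and that in Gorin's problem it equals $\frac{\pi}{2}(\log\log n+O(1))/\log n$. Both answers are governed by the largest possible derivative of a Blaschke product formed from the zeros.
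\end{abstract}

\maketitle

\section{Introduction}

A simple partial fraction is the logarithmic derivative of a polynomial,
\[
\rho(z)=\frac{P'(z)}{P(z)}=\sum_{k}\frac1{z-z_k},
\]
where the zeros $z_k$ are listed with multiplicity. We write $\HH$ for the upper half-plane, $\|f\|$ for the supremum of $|f|$ on $\R$, and $f^*(z)=\overline{f(\bar z)}$. Let $\PP$ be the class of nonconstant polynomials without real zeros. Its subclass $\PP_\R$ consists of the polynomials with real coefficients, and $\PP_+$ of those with all zeros in $\HH$. This paper is concerned with the distance $Y(P)=\min_k|\im z_k|$ from the zeros to the real line.

\begin{definition}\label{def:d}
For $\CC\in\{\PP,\PP_\R,\PP_+\}$ let
\begin{align*}
d_n(\CC)&=\inf\{Y(P)\colon P\in\CC,\ \deg P\le n,\ \|\rho\|\le1\},\\
d_n'(\CC)&=\inf\{Y(P)\colon P\in\CC,\ \deg P\le n,\ \|\rho'\|\le1\}.
\end{align*}
We abbreviate $d_n=d_n(\PP)$ and $d_n'=d_n'(\PP)$.
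\end{definition}

The question about $d_n$ arose in Gorin's work on hypoelliptic equations~\cite{Gorin} in 1962, and the question about $d_n'$ was raised by Gelfond~\cite{Gelfond} in 1966. The survey~\cite{DKC} gives the history of both. The main results are as follows.
\begin{itemize}
\item Nikolaev~\cite{Nikolaev} found an exponentially small lower bound for $d_n$, which Gelfond~\cite{Gelfond} improved to a multiple of $1/\log n$. Danchenko~\cite{Danchenko} determined the order: $d_n\asymp\log\log n/\log n$.
\item Gelfond's lower bound for $d_n'$ was exponentially small. Danchenko improved it to a multiple of $\sqrt{(\log n)/n}$, see~\cite{Danchenko, DKC}.
\item For zeros in one half-plane the order is known to be $d_n'(\PP_+)\asymp(\log n)/\sqrt n$, see~\cite{Danchenko, DKC}.
\end{itemize}
Thus the known bounds for $d_n'$ differ by the factor $\sqrt{\log n}$. To our knowledge this gap has not been closed, and no asymptotic formula has been found in either problem. Another old extremal problem for simple partial fractions, Chui's conjecture on their area integrals, was recently settled by Bezrukov~\cite{Bezrukov}; see also~\cite{ABF}. It does not involve the quantities considered here.

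Our answer is stated in terms of a Blaschke product. Given $P\in\PP$, write $P=P_+P_-$, where $P_+$ is monic and carries the zeros of $P$ that lie in $\HH$. Then $B=P_+/P_+^*$ is a finite Blaschke product in $\HH$. Its derivative is a sum of Poisson kernels:
\begin{equation}\label{poisson}
|B'(x)|=\frac{B'(x)}{iB(x)}=\sum_{z_k\in\HH}\frac{2\im z_k}{|x-z_k|^2},\qquad x\in\R .
\end{equation}

\begin{definition}\label{def:K}
Let $M(B)=\|B'\|$ and
\[
K(\CC)=\sup_{P\in\CC}\frac{M(B)}{\sqrt{\|\rho'\|\deg P}} .
\]
\end{definition}

The quotient does not change under translations and dilations of the real variable. The following theorem is our main result.

\begin{theorem}\label{thm:gelfond}
(i) For each $\CC\in\{\PP,\PP_\R,\PP_+\}$,
\[
\lim_{n\to\infty}\frac{\sqrt n}{\log n}\,d_n'(\CC)=\frac1{K(\CC)} .
\]

(ii) Let $\kappa=2\sqrt{2/\pi}\,\log(1+\sqrt2)=1.4064\ldots$. Then
\[
K(\PP_\R)=\kappa,\qquad K(\PP_+)=\frac83,\qquad \frac83\le K(\PP)\le2\kappa .
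\]
\end{theorem}

\begin{corollary}\label{cor:gelfond}
The exact order in Gelfond's problem is $(\log n)/\sqrt n$. The sequence $\sqrt n\,d_n'/\log n$ converges, and its limit lies in $[0.355,\,0.375]$.
\end{corollary}

\begin{remark}
We do not have a closed form for $K(\PP)$. For the other two classes the asymptotic formula is explicit.
\end{remark}

In Gorin's problem we obtain the constant and a bound for the next term.

\begin{theorem}\label{thm:gorin}
As $n\to\infty$,
\[
d_n=\frac\pi2\,\frac{\log\log n+O(1)}{\log n}.
\]
The same formula holds for $d_n(\PP_\R)$.
\end{theorem}

One step, Theorem~\ref{thm:oscillation} below, is suggested by the work of Kovalev and Yang~\cite{KY} on the extreme values of $|B'|$. If a Blaschke product in the disk vanishes at the origin, then the numbers $1/|B'|$ add up to $1$ over every fiber on the circle. In~\cite{KY} this sum rule is turned into sharp restrictions on the range of $|B'|$. We apply an averaged form of it, which is the Poisson formula for $B$, at the zero of $P$ closest to the real line, and find that such a zero forces $|B'|$ to oscillate. For $a\in\HH$ let
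\[
\omega_a(x)=\frac{\im a}{\pi|x-a|^2}
\]
be the density of the harmonic measure at $a$.

\begin{theorem}\label{thm:oscillation}
Let $B$ be a finite Blaschke product in $\HH$ with $B(a)=0$. For every $\mu>0$,
\begin{equation}\label{oscillation}
\mu e^{-\mu\im a}\le2\int_\R\bigl||B'(x)|-\mu\bigr|\,\omega_a(x)\,dx .
\end{equation}
\end{theorem}

A bound on $\rho$ or $\rho'$ limits both the oscillation and the size of $|B'|$, so~\eqref{oscillation} keeps $a$ away from $\R$. In the opposite direction, we move the zeros of $P$ to a fiber $B=\lambda$ with small $\lambda$. This hardly changes $\rho$ on $\R$, and it produces a zero at height about $\log(1/|\lambda|)/M(B)$. Passing to such a fiber is the classical Frostman shift~\cite{Garnett}. The use of Blaschke products and their fibers for simple partial fractions goes back to Danchenko~\cite{Danchenko}, see also~\cite{CD}, and we claim no novelty for these two devices.

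Theorem~\ref{thm:oscillation} is proved in Section~\ref{sec:prelim}. The constants in Theorem~\ref{thm:gelfond}~(ii) are computed in Section~\ref{sec:max}. Section~\ref{sec:lower} contains the lower bounds for $d_n$ and $d_n'$, and Section~\ref{sec:upper} the matching constructions. Section~\ref{sec:zeros} illustrates the placement of zeros.

\section{Preliminaries}\label{sec:prelim}

The sum rule is due to Daepp, Gorkin, and Mortini. It is stated there for degrees at least $2$ and is obvious for degree $1$.

\begin{lemma}[{\cite[Lemma 4.2]{DGM}, \cite[Lemma 2.1]{KY}}]\label{lem:sum}
Let $\widetilde B$ be a finite Blaschke product in the unit disk with $\widetilde B(0)=0$. If $|\lambda|=1$, then
\[
\sum_{\widetilde B(\xi)=\lambda}\frac1{|\widetilde B'(\xi)|}=1 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:oscillation}]
We may assume $a=iy$. Write $\omega=\omega_a$ and $B=\widetilde B\circ\tau$, where $\tau(z)=(z-a)/(z-\bar a)$. Since $|\tau'|=2\pi\omega$ on $\R$, Lemma~\ref{lem:sum} gives
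\[
\sum_{B(t)=\lambda}\frac{\omega(t)}{|B'(t)|}=\frac1{2\pi},\qquad |\lambda|=1,\ \lambda\ne B(\infty).
\]
Multiplying by $\lambda$ and integrating over the circle, we get
\begin{equation}\label{averaged}
\int_\R B(x)\omega(x)\,dx=0 .
\end{equation}

Let $b(x)=B(x)e^{-i\mu x}$. By~\eqref{poisson} we have $|b|=1$ and $|b'|=\bigl||B'|-\mu\bigr|$ on $\R$. Define
\[
G(t)=\int_t^\infty e^{i\mu x}\omega(x)\,dx\quad(t>0),\qquad
G(t)=-\int_{-\infty}^t e^{i\mu x}\omega(x)\,dx\quad(t<0).
\]
Since $\omega$ is monotone on each half-line, integration by parts shows that $|G|\le2\omega/\mu$. Also $G(0+)-G(0-)=e^{-\mu y}$, by the Poisson formula for $e^{i\mu z}$. Away from $0$ we have $B\omega=-bG'$. Integrating by parts on each half-line, we rewrite~\eqref{averaged} as
\[
0=b(0)e^{-\mu y}+\int_\R b'(x)G(x)\,dx .
\]
This implies~\eqref{oscillation}.
\end{proof}

To relate $|B'|$ to $\rho$, we reflect the zeros of $P$ that lie in $\HH$. Let $w_k=\re z_k-i|\im z_k|$ and
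\begin{equation}\label{W}
W(z)=\sum_k\frac1{z-w_k},\qquad N(z)=-\im W(z).
\end{equation}
The function $W$ is holomorphic and bounded on $\overline\HH$, and $N>0$ there. Comparing the terms one by one, we find that on the real line
\begin{equation}\label{relations}
\re W=\re\rho,\qquad |\im\rho|\le N,\qquad |B'|=N+\im\rho .
\end{equation}
Moreover, $\int_\R N\,dx=\pi\deg P$, and $\partial N/\partial y=-\re W'$ in $\overline\HH$.

\begin{lemma}\label{lem:strip}
Suppose $P\in\PP$, $\deg P\le n$, and $x+iy\in\HH$.
\begin{enumerate}[(a)]
\item If $\|\rho\|\le1$, then $|W(x+iy)|\le1+\frac2\pi\log^+(n/y)$.
\item If $\|\rho'\|\le1$, then $|\re W'(x+iy)|\le1$ and $|W'(x+iy)|\le1+\frac2\pi\log^+(\sqrt n/y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f=W$, $y_0=n$ in case (a), and $f=W'$, $y_0=\sqrt n$ in case (b). By~\eqref{W}, $|f(x+iy)|\le1$ when $y\ge y_0$. By~\eqref{relations} and the maximum principle, $|\re f|\le1$ in $\HH$. The Schwarz--Pick lemma for a strip gives $|f'(x+iy)|\le2/(\pi y)$. It remains to integrate from $y$ to $y_0$.
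\end{proof}

\section{The maximum of the derivative}\label{sec:max}

In this section we prove Theorem~\ref{thm:gelfond}~(ii). Let
\[
c=\sqrt2\log(1+\sqrt2)=1.246\ldots,\qquad\text{so that }\kappa=2c/\sqrt\pi .
\]
We use the conformal map $\zeta(z)=z-\sqrt{z^2-1}$ of the exterior of $[-1,1]$ onto the unit disk, with $\zeta(z)\sim1/(2z)$ at infinity. Its boundary values on $\R$ are taken from $\HH$. For $x=\cos\theta$, $0<\theta<\pi$, put
\[
s=\sin\theta=\sqrt{1-x^2},\qquad L=\artanh s .
\]
Then
\begin{equation}\label{boundary}
\zeta(x)=e^{-i\theta},\qquad \arctan\zeta(x)=\frac\pi4\sgn x-\frac i2L .
\end{equation}
Note that $L/s$ decreases in $x$ on $(0,1)$ and equals $c$ at $x=1/\sqrt2$.

\begin{lemma}\label{lem:max}
If the sum~\eqref{W} has $n$ terms, then
\begin{equation}\label{max}
\|N\|\le\kappa\sqrt{n\|\re W'\|}\qquad\text{and}\qquad\|N\|\le\frac43\sqrt{n\|W'\|}.
\end{equation}
\end{lemma}

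\begin{proof}
Let $(F,\Lambda)$ be one of the two pairs
\begin{align*}
\pi F_1(\zeta)&=2\arctan\zeta-c\zeta,&\Lambda_1&=c,\\
\pi F_2(\zeta)&=(1+\zeta^{-4})\arctan\zeta-\zeta^{-3}+\tfrac13\zeta^{-1}-\tfrac23\zeta,&\Lambda_2&=\tfrac43 .
\end{align*}
In both cases $F$ is odd and holomorphic in the unit disk, and $F(1)=\frac12-\Lambda/\pi$. Define
\[
h(x)=\begin{cases}\Lambda x/\pi-\frac12\sgn x,&|x|\le1,\\ -F(\zeta(x)),&|x|>1.\end{cases}
\]
This real function is continuous except for a jump by $-1$ at the origin. For $|x|>1$ we have $\zeta\in(-1,1)$ and $h'=2\zeta^2F'(\zeta)/(1-\zeta^2)$. In the two cases this gives, respectively,
\[
\Lambda-\pi h'=\frac{c(1+\zeta^2)^2-4\zeta^2}{1-\zeta^4},\qquad
\Lambda-\pi h'=\frac{4\bigl(2\arctan\zeta-\zeta-\frac{\zeta}{1+\zeta^2}\bigr)}{\zeta^3(1-\zeta^2)} .
\]
The first expression is positive because $c>1$. The second is positive because the function in parentheses is odd and has derivative $\zeta^2(1-\zeta^2)/(1+\zeta^2)^2$. Hence $h'\le\Lambda/\pi$ almost everywhere on $\R$.

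The function $\psi(x)=iF(\zeta(x))+ih(x)$ vanishes outside $[-1,1]$. The function $F\circ\zeta$ is holomorphic in $\HH$ and bounded except for a logarithmic singularity at $0$. By Cauchy's theorem, $\int_\R F(\zeta(x))W'(x)\,dx=0$. Therefore
\begin{equation}\label{duality}
\re\int_{-1}^1\psi W'\,dx=\int_\R hN'\,dx=N(0)-\int_\R h'N\,dx\ge N(0)-\Lambda n .
\end{equation}

Case 1: $F=F_1$. By~\eqref{boundary}, $\psi=(L-cs)/\pi$ on $(-1,1)$. This function is real and even, and it changes sign at $\pm1/\sqrt2$ only. Using
\[
\pi\int_0^x\psi\,dt=xL+\Bigl(1-\frac c2\Bigr)\arcsin x-\frac c2xs ,
\]
we find that $\int|\psi|\,dx=c/\pi$. Now~\eqref{duality} gives
\begin{equation}\label{linear1}
N(0)\le cn+\frac c\pi\|\re W'\| .
\end{equation}

Case 2: $F=F_2$. By~\eqref{boundary},
\[
\pi\zeta^2F_2(\zeta)=\cos2\theta\Bigl(\frac\pi2\sgn x-\frac43x-iL\Bigr)-\frac{4i}3\sin\theta+\frac{2i}3\sin3\theta .
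\]
It follows that $\pi\zeta^2\psi=-g$ on $(-1,1)$, where
\[
g=\pi s|x|-2s+(1-2x^2)L .
\]
We claim that $g>0$. It is enough to consider $0<x<1$. For $x>1/\sqrt2$ the quotient $g/(2x^2-1)$ vanishes at $\theta=0$, and its derivative in $\theta$ is
\[
\frac{\pi-2x-1/x}{(2x^2-1)^2}>0 .
\]
On the intervals $(0,0.2]$, $[0.2,0.4]$, and $[0.4,1/\sqrt2]$ we have $L/s\ge m$ with $m=2.3$, $1.7$, and $1.24$, respectively. Thus $g/s\ge\pi x-2+m(1-2x^2)$ on each of them. The right hand side is concave and is positive at both endpoints of the corresponding interval. This proves the claim.

Since $\int_{-1}^1L\,dx=\pi$ and $\int_{-1}^1x^2L\,dx=\pi/6$, we obtain
\[
\int|\psi|\,dx=\frac1\pi\int_{-1}^1g\,dx=\frac23-1+\frac23=\frac13 .
\]
Now~\eqref{duality} gives
\begin{equation}\label{linear2}
N(0)\le\frac43n+\frac13\|W'\| .
\end{equation}

For $x_0\in\R$ and $t>0$ the function $tW(x_0+tz)$ is again a sum of the form~\eqref{W} with $n$ terms. Applying~\eqref{linear1} and~\eqref{linear2} to it and optimizing over $t$, we arrive at~\eqref{max}.
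\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gelfond}~(ii)]
By~\eqref{relations}, $|B'|\le2N$ and $\|\re W'\|\le\|\rho'\|$. If $P\in\PP_\R$, then $|B'|=N$. If $P\in\PP_+$, then $\rho=\overline W$ on $\R$, so $\|W'\|=\|\rho'\|$. Hence Lemma~\ref{lem:max} yields
\[
K(\PP)\le2\kappa,\qquad K(\PP_\R)\le\kappa,\qquad K(\PP_+)\le8/3 .
\]
Since $\PP_+\subset\PP$, it remains to reverse the last two inequalities.

Let $T(u)=u$ or $T(u)=\frac4\pi\arctan u$, and define
\[
V(z)=\int_z^\infty T(\zeta(\xi)^2)\,d\xi,\qquad z\notin[-1,1].
\]
This function is single-valued, satisfies $V=V^*$, and is continuous up to the slit from either side. At infinity $V(z)\sim\sigma/z$, where $\sigma=T'(0)/4$. By the Cauchy formula,
\[
V(z)=\int_{-1}^1\frac{\nu(x)}{z-x}\,dx,\qquad\pi\nu(x)=-\im V(x+i0),\qquad\int_{-1}^1\nu\,dx=\sigma .
\]
We have $\nu(\pm1)=0$, and $\pi\nu'(x)=\im T(e^{-2i\theta})$ has the sign of $-x$. Thus $\nu\ge0$. On the imaginary axis, $\zeta(iy)=-it$ with $y=(1/t-t)/2$. Integration by parts gives
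\[
\pi\nu(0)=\int_0^\infty T(t^2)\,dy=\int_0^1(1-t^2)\,T'(t^2)\,dt .
\]
Consequently, the two choices of $T$ lead to
\begin{align}
|V'|&\le1\text{ in }\HH,&\sigma&=1/4,&\pi\nu(0)&=2/3;\label{choice1}\\
|\re V'|&\le1\text{ in }\HH,&\sigma&=1/\pi,&\pi\nu(0)&=2c/\pi.\label{choice2}
\end{align}

Fix $\delta>0$. For each $q\in\mathbb N$ choose points $t_1,\dots,t_q\in[-1,1]$ so that their normalized counting measures converge weakly to $\nu\,dx/\sigma$ as $q\to\infty$. Let $W_q(z)=\sum_j(z-t_j+i\delta)^{-1}$. Then
\[
\frac\sigma qW_q(x)\to V(x+i\delta),\qquad\frac\sigma qW_q'(x)\to V'(x+i\delta)
\]
uniformly on $\R$, since the kernels involved are equicontinuous in $t_j$.

In the case~\eqref{choice1} take $P=\prod_j(z-t_j-i\delta)$, which has degree $q$ and $\rho=\overline{W_q}$ on $\R$. In the case~\eqref{choice2} take $P=\prod_j((z-t_j)^2+\delta^2)$, which has degree $2q$ and $\rho=2\re W_q$ on $\R$. In both cases $|B'(0)|=-2\im W_q(0)$. Letting $q\to\infty$ and then $\delta\to0$, we obtain, respectively,
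\[
K(\PP_+)\ge\frac{2\pi\nu(0)}{\sqrt\sigma}=\frac83,\qquad
K(\PP_\R)\ge\frac{\pi\nu(0)}{\sqrt\sigma}=\kappa .\qedhere
\]
\end{proof}

\section{Distance from the zeros to the real line}\label{sec:lower}

Throughout this section $P\in\PP$, $\deg P\le n$, and $n$ is large. Translating the variable and replacing $P$ with $P^*$ if necessary, we assume that $P(iy)=0$, where $y=Y(P)$. The replacement is not needed when $P\in\PP_+$ or $P\in\PP_\R$. We write $\omega=\omega_{iy}$. The constants implied by $O(\cdot)$ in this section are absolute.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:gelfond}~(i)]
Suppose $P\in\CC$ and $\|\rho'\|\le1$. We show that
\begin{equation}\label{gelfond-lower}
y\ge\frac{\log n-4\log\log n-O(1)}{K(\CC)\sqrt n}.
\end{equation}
Since $K(\CC)>1$, we may assume $y\le(\log n)/\sqrt n$. Let $\mu=|B'(0)|$. By~\eqref{poisson} and part~(ii) of the theorem,
\begin{equation}\label{mu-range}
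\frac2y\le\mu\le M(B)\le K(\CC)\sqrt n\le3\sqrt n .
\end{equation}

Given a real $x\ne0$, join $0$ to $x$ by the polygonal path through $i|x|$ and $x+i|x|$. By Lemma~\ref{lem:strip}~(b), $N$ changes by at most $|x|$ along each vertical side, and by at most $|x|(1+\log^+(\sqrt n/|x|))$ along the horizontal one. Also, $|\im\rho(x)-\im\rho(0)|\le|x|$. Hence~\eqref{relations} implies
\begin{equation}\label{modulus}
\bigl||B'(x)|-\mu\bigr|\le|x|\Bigl(4+\log^+\frac{\sqrt n}{|x|}\Bigr).
\end{equation}
The right hand side increases with $|x|$. Let $\ell=4+\log(\sqrt n/y)$, and note that $4\le\ell\le4+\log(3n/2)$ by~\eqref{mu-range}.

We estimate the integral in~\eqref{oscillation} in three parts. By~\eqref{modulus}, the set $|x|\le y$ contributes at most $y\ell$. The set $y<|x|\le\sqrt n$ contributes at most
\[
2\int_y^{\sqrt n}x\ell\,\frac y{\pi x^2}\,dx\le y\ell^2 .
\]
On the set $|x|>\sqrt n$ we have $\bigl||B'|-\mu\bigr|\le3\sqrt n$, so it contributes at most $6y/\pi$. The sum of these bounds does not exceed $2y\ell^2$. Theorem~\ref{thm:oscillation} and~\eqref{mu-range} now give
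\[
e^{\mu y}\ge\frac\mu{4y\ell^2}\ge\frac1{2y^2\ell^2}\ge\frac n{2\ell^2\log^2n}.
\]
Taking logarithms and using $\mu\le K(\CC)\sqrt n$, we obtain~\eqref{gelfond-lower}.
\end{proof}

In Gorin's problem $|B'|$ has no useful modulus of continuity. Instead we use its mean oscillation, measured as in Garsia's norm on $\mathrm{BMO}$~\cite{Garnett}.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:gorin}]
Suppose $\|\rho\|\le1$. We may assume $y<1/11$. This time let
\[
\mu=\int_\R|B'|\,\omega\,dx=N(iy)+\int_\R\im\rho\;\omega\,dx .
\]
The Poisson formula gives $\int(W-W(iy))^2\omega\,dx=0$. Taking the real part, we see that $N$ and $\re W$ have the same variance with respect to the probability measure $\omega\,dx$. Both $\re W=\re\rho$ and $\im\rho$ are bounded by $1$ on $\R$, so their variances are at most $1$. By~\eqref{relations} and the Cauchy--Schwarz inequality, $\int\bigl||B'|-\mu\bigr|\,\omega\,dx\le2$. Theorem~\ref{thm:oscillation} yields
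\begin{equation}\label{gorin-key}
y\ge\frac{\log(\mu/4)}\mu .
\end{equation}

The term of~\eqref{poisson} that comes from the zero $iy$ is $2\pi\omega$. Therefore
\[
\mu\ge2\pi\int_\R\omega^2\,dx=\frac1y>11>4e .
\]
On the other hand, Lemma~\ref{lem:strip}~(a) shows that
\[
\mu\le2+\frac2\pi\log\frac ny\le2+\frac2\pi\log(n\mu).
\]
Since $\frac2\pi\log\mu\le\mu/2$, this implies $\mu\le4+2\log n$, and then
\[
\mu\le\mu_n:=2+\frac2\pi\log n+\frac2\pi\log(4+2\log n).
\]
The right hand side of~\eqref{gorin-key} decreases for $\mu\ge4e$. Hence
\[
y\ge\frac{\log(\mu_n/4)}{\mu_n}=\frac\pi2\,\frac{\log\log n+O(1)}{\log n}.\qedhere
\]
\end{proof}

\section{Polynomials with a zero close to the real line}\label{sec:upper}

This section completes the proofs of Theorems~\ref{thm:gelfond} and~\ref{thm:gorin}.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:gelfond}~(i)]
Fix a monic polynomial $P\in\CC$ of degree $q$ with $A:=M(B)>0$. After a translation and a dilation we have $\|\rho'\|=1$ and $|B'(0)|=A$. By Definition~\ref{def:K}, it suffices to prove that
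\begin{equation}\label{gelfond-upper}
\limsup_{n\to\infty}\frac{\sqrt n}{\log n}\,d_n'(\CC)\le\frac{\sqrt q}A .
\end{equation}
The implied constants below may depend on $P$. Let
\[
k=\lfloor n/q\rfloor,\qquad\eta=\frac{\log k+\log\log k}{kA},\qquad\lambda=B(i\eta)^k .
\]
By~\eqref{poisson}, $\log|B(i\eta)|=-A\eta+O(\eta^2)$. Since $k\eta^2\to0$, it follows that $|\lambda|\sim1/(k\log k)$. The zeros of
\[
S=P_+^k-\lambda(P_+^*)^k
\]
form the fiber $B^k=\lambda$. For large $k$ this fiber lies in $\HH$, and it contains $i\eta$. Let $R=SS^*$ if $\CC=\PP_\R$, and $R=SP_-^k$ otherwise. Then $R\in\CC$, $\deg R=kq\le n$, and $Y(R)\le\eta$.

Put $v=\lambda B^{-k}$. On the real line $R$ equals either $P^k(1-v)(1-\bar v)$ or $P^k(1-v)$. There we have $|v|=|\lambda|$, $v'=O(k|\lambda|)$, and $v''=O(k^2|\lambda|)$. Hence
\[
\Bigl(\frac{v'}{1-v}\Bigr)'=O(k^2|\lambda|)=O\Bigl(\frac k{\log k}\Bigr)
\]
uniformly on $\R$. Consequently, $t^2:=\|(R'/R)'\|=k(1+o(1))$. The polynomial $R(z/t)$ is admissible in the definition of $d_n'(\CC)$, so
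\[
d_n'(\CC)\le t\eta=(1+o(1))\frac{\log k}{A\sqrt k}.
\]
This proves~\eqref{gelfond-upper}.
\end{proof}

In Gorin's problem a plain Frostman shift would raise $\|\rho\|$ too much for the error term we need. We let the shift decay at infinity.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:gorin}]
Since $d_n\le d_n(\PP_\R)$, it is enough to construct a real polynomial. Let $m=\lfloor n/2\rfloor$ and
\[
E(z)=\prod_{k=1}^m\Bigl(1+\frac{iz}{\pi k}\Bigr),\qquad B=\frac E{E^*},\qquad
\mu=M(B)=\frac2\pi\sum_{k=1}^m\frac1k .
\]
The logarithmic derivative $\rho_0$ of $EE^*$ is odd. For $x>0$ it satisfies
\begin{equation}\label{coth}
0<\rho_0(x)=\sum_{k=1}^m\frac{2x}{x^2+\pi^2k^2}\le\coth x-\frac1x\le1-\frac1{1+x},
\end{equation}
where the last step is equivalent to $e^{2x}\ge1+2x+2x^2$. Define
\[
u(z)=\frac1{1-iz/\pi},\qquad\varepsilon=\frac1{16(\mu+1)},\qquad S=E-\varepsilon uE^*,\qquad R=SS^* .
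\]
Since $1/u$ divides $E^*$, the function $R$ is a real polynomial of degree $2m\le n$.

Put $v=\varepsilon u/B$, so that $S=E(1-v)$. On $\R$ we have $|u|\le1$, $|u'|\le|u|$, and $|u(x)|\le4/(1+|x|)$. Therefore $|v|\le1/16$ and
\[
|v'(x)|\le\varepsilon(\mu+1)|u(x)|\le\frac1{4(1+|x|)} .
\]
In particular, $R$ has no real zeros. By~\eqref{coth},
\[
\Bigl|\frac{R'(x)}{R(x)}\Bigr|\le|\rho_0(x)|+\frac{2|v'(x)|}{1-|v(x)|}\le1,\qquad x\in\R .
\]

For $0\le y<\pi$ we have $u(iy)>1/2$ and
\[
0<B(iy)=\prod_{k=1}^m\frac{\pi k-y}{\pi k+y}\le e^{-\mu y}.
\]
Let $y_1=\mu^{-1}\log(2/\varepsilon)$, which is less than $\pi$ for large $n$. The real function $B(iy)-\varepsilon u(iy)$ is positive at $y=0$ and negative at $y=y_1$. Thus $S$ has a zero between $0$ and $iy_1$. Since $\mu=\frac2\pi\log n+O(1)$, we conclude that
\[
d_n(\PP_\R)\le y_1=\frac{\log(32(\mu+1))}\mu=\frac\pi2\,\frac{\log\log n+O(1)}{\log n}.\qedhere
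\]
\end{proof}

\section{Zeros of nearly extremal polynomials}\label{sec:zeros}

Both constructions start from a polynomial whose zeros are relatively far from $\R$ and whose Blaschke product has a large derivative. The zero close to $\R$ appears only after the shift. In Gorin's problem the starting zeros are equally spaced on the imaginary axis. In Gelfond's problem it is tempting to put them all at one point, but this does not give the best constant.

\begin{example}\label{ex:point}
Let $P(z)=z-i$. Then $\|\rho'\|=1$ and $M(B)=2$. The construction of Section~\ref{sec:upper} produces dilates of
\[
(z-i)^n-\lambda(z+i)^n,\qquad|\lambda|\sim\frac1{n\log n}.
\]
The zeros of this polynomial lie on the circle $|z-i|=|\lambda|^{1/n}|z+i|$. The resulting bound is $d_n'\le(\frac12+o(1))(\log n)/\sqrt n$.
\end{example}

\begin{example}\label{ex:segment}
In the case~\eqref{choice1} we have $\pi\nu'(x)=-2x\sqrt{1-x^2}$, and therefore
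\[
\nu(x)=\frac2{3\pi}(1-x^2)^{3/2}.
\]
Spreading the starting zeros with this density along a horizontal segment just above $[-1,1]$ lowers the constant $1/2$ of Example~\ref{ex:point} to a value as close to $3/8$ as we wish. The limiting function $V$ satisfies $|V'|=1$ on all of $[-1,1]$, so the constraint on $\rho'$ is used in full along the segment. In Example~\ref{ex:point}, by contrast, $|\rho'|$ reaches its maximum at a single point. By Theorem~\ref{thm:gelfond}, no placement of zeros in one half-plane gives a constant below $3/8$.
\end{example}

\end{document}
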